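\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bbm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[System-spanning shear bands]{Formation of system-spanning shear bands from discrete plastic increments}
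\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the lattice model of shear transformation zones in anti-plane shear due to Olbermann and Sch\"onberger. They proved that a shear band forms on the square and triangular lattices if the load is exactly aligned with the lattice. In a mirror-symmetric bounded body, they followed a seeded band over a small fraction of its distance to the boundary. We show that a band forms for every lattice of non-overlapping zones, all material parameters, and all loads within $9^\circ$ of alignment.

In a bounded Lipschitz domain with affine Dirichlet data, we need neither symmetry nor a seed. The first plastic cascade starts in the interior and remains a single straight row of zones until it is a bounded number of zone radii away from the boundary. For aligned loads, both halves of the band approach the boundary as the zone radius tends to zero, so that the band crosses the entire body. The point of nucleation is determined by the Green function of the domain.
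\end{abstract}

\maketitle

\section{Introduction}

Amorphous solids deform plastically through small localized rearrangements, known as shear transformations \cite{Arg79}. Each of them redistributes the stress and may trigger further ones. The resulting cascades often concentrate in a thin band that runs from one side of the sample to the other. A basic test for a model of this process is whether it produces such a band from an undeformed state.

Olbermann and Sch\"onberger \cite{OS26} have given this question a variational form. In their rate-independent scheme, each plastic increment is a shear of fixed size $\gamma_0$ on a disc of radius $\delta$ centered at a lattice site. The site and the direction are chosen to minimize elastic energy plus dissipation. Their main localization result \cite[Theorem~4.1]{OS26} says that in the whole plane the activated discs line up. It concerns touching discs on the square or triangular lattice, at the critical load $\gamma$, under the assumptions that $\gamma\ge\gamma_0$ and that the applied strain is exactly normal to a close-packed row.

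The counterpart for a bounded body \cite[Theorem~6.2]{OS26} has three further restrictions. The domain is mirror-symmetric, the first zone is placed by hand on the axis of symmetry, and the band is controlled only while it is short compared with its distance to the boundary. These results therefore do not decide whether a band ever crosses the body. We prove that it does.

\subsection*{Contributions of the paper}
We first extend the whole-space theorem to all lattices of non-overlapping zones, all material parameters, and all loads at or above the critical one whose misorientation is less than $\pi/20$ (Theorem~\ref{thm:plane}). Some restriction on the angle is necessary (Remark~\ref{rem:angle}). Under a misoriented load the zones no longer share one direction. The key observation is that their directions stay in a fixed convex cone, even if a small arbitrary error is made at every step (Proposition~\ref{prop:step}). This rules out the accumulation of errors for which symmetry was assumed in \cite{OS26}, see \cite[Remark~6.3]{OS26}.

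Our main result is Theorem~\ref{thm:main}. It treats the same lattices and loads in any bounded Lipschitz domain, starting from zero plastic strain. Every cascade remains a straight band until it is within distance $O(\delta)$ of the boundary. This order is optimal, because the zones must fit into the domain. For aligned loads, the other half of the band is by then within $O(|\log\delta|^{-1/2})$ of the boundary. In convex domains both ends are within $O(\delta)$, also for slightly misoriented loads. Corollary~\ref{cor:limit} identifies the limit $\delta\to0$. In a disc, for example, the band converges to a diameter.

Two estimates drive the proof. The stress that the boundary reflects back into the body is small whenever the band is many zone radii away from the boundary, however long the band is. On the other hand, the energy of this reflected field grows logarithmically as a tip approaches the boundary, so one tip cannot arrive while the other is still far away.

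\subsection*{Relation to literature}
The model is a zero-temperature simplification of that of Homer and Schuh \cite{HS09}; see \cite{NFMB18} for a review of related lattice models. To our knowledge, the only earlier localization theorems for it are those of \cite{OS26}. From that paper we take the model, the formula for the energy change, and the strategy of comparing inductively the stress at the tips with the stress elsewhere. Dasgupta, Hentschel and Procaccia \cite{DHP12} explain shear bands as energy-minimizing lines of Eshelby inclusions, without following the events one at a time.

Seen from far away, the tips of an aligned band act like screw dislocations. It is known that Dirichlet conditions confine dislocations to the interior, whereas free boundaries attract them, see \cite{Mor17} and the references there. This picture suggested our energy argument, although we use no result on dislocations. The passage from decay of harmonic measure to boundary H\"older estimates in Lemma~\ref{lem:holder} is classical, see \cite{Aik02}.

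\subsection*{Outline}
Section~\ref{sec:setup} recalls the model and rewrites it in complex notation. Section~\ref{sec:plane} deals with the whole plane and Section~\ref{sec:bounded} with bounded domains. A bound for a lattice sum is proved in Appendix~\ref{sec:app}.

\subsection*{Notation}
We identify $\R^2$ with $\C$, so that $z\cdot w=\Re(z\bar w)$. The norm and inner product of $L^2(\R^2;\R^2)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, and functions on a subdomain are extended by zero. We set
\[
\alpha:=\frac{\pi}{20},\qquad \zeta_k:=\sum_{j=1}^k\frac1{j^2}.
\]
The letters $c$ and $C$ stand for positive constants whose values need not be the same at each occurrence.

\section{Set-up and driving force}\label{sec:setup}

Let $\Omega$ be a bounded Lipschitz domain or $\R^2$. Let $\Lambda\subset\R^2$ be any lattice of rank two whose shortest non-zero vectors have length $\ell\ge2$, and choose coordinates with $\ell e_1\in\Lambda$. The elastic modulus $\mu$, the yield strength $\sigma_c$ and the shear $\gamma_0$ are arbitrary positive numbers. The admissible increments are
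\[
\Ical:=\{0\}\cup\{q_{\nu,y}\mid \nu\in\S^1,\ y\in\delta\Lambda,\ B_\delta(y)\subset\Omega\},\qquad q_{\nu,y}:=\gamma_0\mathbbm 1_{B_\delta(y)}\nu .
\]
We call the centers $y$ occurring here \emph{admissible sites}. Distinct zones are disjoint because $\ell\ge2$. The boundary condition is
\[
g(x)=\gamma\,\nu_\theta\cdot x,\qquad \nu_\theta:=ie^{i\theta},\qquad\gamma>0,
\]
so that $\theta=0$ is the aligned load $g(x)=\gamma x_2$. For bounded $\Omega$, let $\Jcal(p)$ be the minimum of $\frac\mu2\int_\Omega|\nabla u-p|^2\dd x$ over $u\in g+H^1_0(\Omega)$. The cost of an increment $q\in\Ical$ is
\[
\Fcal_p(q):=\Jcal(p+q)-\Jcal(p)+\sigma_c\int|q|\dd x .
\]
Let $T_\Omega$ be the orthogonal projection onto the $L^2$-closure of $\nabla C_c^\infty(\Omega)$. The minimizer in $\Jcal(p)$ has gradient $\gamma\nu_\theta+T_\Omega p$, and expanding the square gives
\begin{equation}\label{eq:F}
\Fcal_p(q)=-\mu\int(\gamma\nu_\theta+T_\Omega p-p)\cdot q\dd x+\frac\mu2\langle q-T_\Omega q,q\rangle+\sigma_c\int|q|\dd x .
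\end{equation}
As in \cite{OS26}, this formula serves as the definition of $\Fcal_p$ when $\Omega=\R^2$.

\begin{definition}
A state $p$ is \emph{stable} if $0$ minimizes $\Fcal_p$ on $\Ical$. A \emph{cascade} is a sequence $p_0,p_1,\dots$ in which each $p_{k+1}-p_k$ is a non-zero minimizer of $\Fcal_{p_k}$ on $\Ical$, and which ends only if there is no such minimizer.
\end{definition}

The possible states $p_k$ form the set $\mathcal B_k(p_0)$ of \cite{OS26}. Every jump of a constrained energetic solution in the sense of \cite[Definition~2.4]{OS26} follows a cascade up to a stable state.

We now divide all lengths by $\ell\delta$ and put
\begin{gather*}
L:=\frac1{\ell\delta},\qquad D:=L\Omega,\qquad d(y):=\dist(y,\partial D),\qquad \rho:=\frac1\ell,\\
\gamma_c:=\frac{\sigma_c}\mu+\frac{\gamma_0}4,\qquad G:=\frac{2\ell^2\gamma}{\gamma_0},\qquad G_c:=\frac{2\ell^2\gamma_c}{\gamma_0}>\frac{\ell^2}2\ge2 .
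\end{gather*}
All lemmas and proofs use these rescaled lengths. The zones have radius $\rho$, and the lattice consists of horizontal rows $y+\Z$. Distinct sites are at least $1$ apart, so distinct rows are at least $\sqrt3/2$ apart. We write $q(y,n):=q_{in,y}$, so that $n=1$ corresponds to $\nu=e_2$.

Let $T:=T_{\R^2}$. Then $Tq_{\nu,y}=\nabla v$ with
\begin{equation}\label{eq:v}
v(z)=\frac{\gamma_0}2\,\nu\cdot(z-y)\ \text{ in }B_\rho(y),\qquad v(z)=\frac{\gamma_0\rho^2}2\Re\frac{\nu}{z-y}\ \text{ elsewhere},
\end{equation}
see \cite[Section~4]{OS26}. Hence, for a finite sum $p=\sum_jq(y_j,n_j)$, the value of $\gamma\nu_\theta+Tp-p$ at a site $y$ is $\frac12\gamma_0\rho^2\,i\,s_p(y)$, where
\begin{equation}\label{eq:s}
s_p(y):=Ge^{i\theta}+\sum_{y_j\ne y}\frac{\bar n_j}{(\bar y-\bar y_j)^2}-\ell^2\sum_{y_j=y}n_j .
\end{equation}
The range of $T_D$ is contained in that of $T$, so $R:=T-T_D$ is an orthogonal projection. We define the \emph{image stress} and the \emph{image energy} by
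\[
\eta_p:=-\frac{2i}{\gamma_0\rho^2}Rp,\qquad W(p):=\frac1{4\pi}\|\eta_p\|^2 .
\]
Both vanish if $\Omega=\R^2$.

\begin{lemma}[Driving force]\label{lem:force}
For every admissible site $y$ and $n\in\S^1$ we have
\[
\Fcal_p(q(y,n))=\frac{\pi\mu\gamma_0^2\rho^4}2\bigl(G_c-f_p(y,n)\bigr),
\]
where
\begin{equation}\label{eq:f}
\begin{split}
f_p(y,n):={}&s_p(y)\cdot n-\bigl(W(p+q(y,n))-W(p)\bigr)\\
={}&s_p(y)\cdot n-\eta_p(y)\cdot n-W(q(y,n)).
\end{split}
\end{equation}
If $\Omega$ is bounded, then
\begin{equation}\label{eq:CS}
|\eta_p(x)|\le\frac{2\sqrt{W(p)}}{d(x)}\quad\text{for }x\in D,\qquad W(q(y,n))\le\frac1{d(y)^2}.
\end{equation}
\end{lemma}

\begin{proof}
Write $q=q(y,n)$. The field $Rp$ is a gradient and is divergence-free in $D$, hence harmonic there. The field $Tp-p$ is harmonic in $B_\rho(y)$. Insert $T_D=T-R$ in \eqref{eq:F} and use the mean value property. The terms without $R$ give $\frac12\pi\mu\gamma_0^2\rho^4(G_c-s_p(y)\cdot n)$. The others give
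\[
\frac\mu2\bigl(\|R(p+q)\|^2-\|Rp\|^2\bigr)=\mu\langle Rp,q\rangle+\frac\mu2\|Rq\|^2=\frac{\pi\mu\gamma_0^2\rho^4}2\bigl(\eta_p(y)\cdot n+W(q)\bigr).
\]
This proves the formulas for $\Fcal_p$ and $f_p$. The mean value property on $B_{d(x)}(x)$ and the Cauchy--Schwarz inequality yield the first bound in \eqref{eq:CS}. Taking $p=q$ above, we get $2W(q)=\eta_q(y)\cdot n\le2\sqrt{W(q)}/d(y)$, which is the second.
\end{proof}

Thus each step of a cascade maximizes $f_p$. The cascade continues if $\max f_p\ge G_c$, and $p$ is not stable if this inequality is strict.

\section{Formation of shear bands in full space}\label{sec:plane}

Let $|\theta|<\alpha$. We introduce a convex cone, a set of directions and a tolerance:
\begin{gather*}
V:=\{re^{i\varphi}\mid r\ge0,\ |\varphi|\le\alpha\},\qquad
A:=\bigl\{n\in\S^1\cap V\bigm| G(1-n\cdot e^{i\theta})\le\tfrac1{10}\bigr\},\\
\eps_\theta:=\tfrac1{16}\sin^2(\alpha-|\theta|)<\tfrac1{600}.
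\end{gather*}

\begin{definition}
A \emph{band of length $k\ge1$} is a state $p=\sum_jq(y_j,n_j)$ in which the $y_j$ are $k$ consecutive sites of one horizontal row, each taken once, and all $n_j\in A$. Its \emph{tips} are the two adjacent unoccupied sites of that row.
\end{definition}

The next result shows that a band can only grow into a longer band, even if the driving force is perturbed.

\begin{proposition}\label{prop:step}
Let $G\ge\ell^2/2$, $|\theta|<\alpha$ and $0\le\eps\le\eps_\theta$. Let $p$ be a band of length $k$ and $Y$ a set of sites containing its tips. Suppose that $f:Y\times\S^1\to\R$ is continuous and that
\[
f(y,n)\le s_p(y)\cdot n+\eps\ \text{ everywhere},\qquad f(y,n)\ge s_p(y)\cdot n-\eps\ \text{ if $y$ is a tip}.
\]
Then $f$ attains its maximum, and $\max f\ge G+\zeta_k\cos2\alpha-\eps$. For every maximizer $(y,n)$, the site $y$ is a tip and $n\in A$. Moreover, with $\eps':=\max_{n'\in\S^1}|f(y,n')-s_p(y)\cdot n'|$,
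\begin{equation}\label{eq:direction}
|\Im n|\le|\theta|+\frac12\sum_j\frac{|\Im n_j|}{|y-y_j|^2}+\sqrt{2\eps'} .
\end{equation}
\end{proposition}

\begin{proof}
For $y$ in the row of the band, set $B(y):=\sum_{y_j\ne y}\bar n_j|y-y_j|^{-2}$. The cone $V$ is convex and invariant under conjugation, so $B(y)\in V$.

\emph{Step 1: The site.} At a tip we have $s_p(y)=Ge^{i\theta}+B(y)$, and hence
\begin{equation}\label{eq:tip}
G+\zeta_k\cos2\alpha\le s_p(y)\cdot e^{i\theta}\le|s_p(y)|\le G+\zeta_k .
\end{equation}
We claim that at every other site
\begin{equation}\label{eq:gap}
|s_p(y)|\le G+\zeta_k\cos2\alpha-\tfrac1{200}.
\end{equation}
For sites in other rows this is Lemma~\ref{lem:sum}. Within the row of the band it suffices to prove $|s_p(y)|\le G+0.7$, since $\cos2\alpha>0.95$. At an unoccupied site which is not a tip, this follows from $|B(y)|\le\pi^2/6-1$.

At an occupied site we have $s_p(y_j)=Ge^{i\theta}-\ell^2n_j+B$, where $|B|\le\pi^2/3$ and the angle between $B$ and $n_j$ is at most $2\alpha$. Using $n_j\in A$ and $4\le\ell^2\le2G$, we find
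\[
-G-\tfrac1{10}\le\Re\bigl(s_p(y_j)\bar n_j\bigr)\le G,\qquad
\bigl|\Im\bigl(s_p(y_j)\bar n_j\bigr)\bigr|\le\sqrt{G/5}+\tfrac{\pi^2}3\sin2\alpha\le\sqrt{G/5}+1.017 .
\]
Therefore $|s_p(y_j)|^2\le G^2+0.6G+2.08\le(G+0.7)^2$, because $G\ge2$. This proves \eqref{eq:gap}. Since $2\eps<1/200$, the maximum of $f$ is attained, and only at tips. Its lower bound follows from \eqref{eq:tip}.

\emph{Step 2: The direction.} Let $(y,n)$ be a maximizer, and write $s=s_p(y)$ and $B=B(y)$. Then $s\cdot n\ge|s|-2\eps'$. As $|s|\ge G\ge2$, we obtain
\begin{equation}\label{eq:close}
\bigl|n-s/|s|\bigr|\le\sqrt{2\eps'},
\end{equation}
which implies \eqref{eq:direction}. The cone $V$ contains the disc of radius $G\sin(\alpha-|\theta|)$ about $Ge^{i\theta}$, and hence also the one about $s=Ge^{i\theta}+B$. Since $|s|\le2G$, it contains the disc of radius $\frac12\sin(\alpha-|\theta|)$ about $s/|s|$. Thus \eqref{eq:close} and $\eps'\le\eps_\theta$ give $n\in V$. Finally, $s\cdot n\ge s\cdot e^{i\theta}-2\eps$ yields
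\[
G(1-n\cdot e^{i\theta})\le B\cdot n-B\cdot e^{i\theta}+2\eps\le\tfrac{\pi^2}6(1-\cos2\alpha)+2\eps<\tfrac1{10}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:plane}
Let $\Omega=\R^2$, let $\Lambda,\mu,\sigma_c,\gamma_0,\delta$ be as in Section~\ref{sec:setup}, and suppose that $|\theta|<\pi/20$ and $\gamma\ge\gamma_c$. Then every cascade starting from $p_0=0$ is infinite. For each $k\ge1$, the state $p_k$ is a band of length $k$ and is not stable. If $\theta=0$, the possible states $p_k$ are exactly
\[
\gamma_0\sum_{j=0}^{k-1}\mathbbm 1_{B_\delta(x_0+j\ell\delta e_1)}e_2,\qquad x_0\in\delta\Lambda .
\]
\end{theorem}

\begin{proof}
We have $f_0(y,n)=Ge^{i\theta}\cdot n$ and $G\ge G_c$. So the first zone has an arbitrary site and the direction $n=e^{i\theta}\in A$. If $p_k$ is a band of length $k$, Proposition~\ref{prop:step} with $\eps=0$ shows that $\max f_{p_k}>G_c$ and that $p_{k+1}$ is a band of length $k+1$. If $\theta=0$ and all $n_j=1$, then $s_{p_k}=G+\zeta_k$ at both tips. Both are then maximizers, with $n=1$.
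\end{proof}

\begin{remark}[The angle must be restricted]\label{rem:angle}
Take the triangular lattice with $\ell=2$, let $\theta=\pi/6$, and let $\gamma\ge\max\{\gamma_c,\gamma_0\}$, so that $G\ge8$. Put the first zone at $0$ and write $\omega=e^{i\pi/3}$. Then $|s_{p_1}|=|G+\omega|>G+\frac12$ at $\pm1$ and $\pm\omega$, while $|s_{p_1}|\le G+\frac13$ elsewhere. By symmetry we may assume that the second zone is at $1$. Its direction is $e^{i(\theta-\tau)}$, where $\tau=\arg(G+\omega)\in(0,0.102)$.

At the sites $-1$ and $2$, the number $e^{-i\theta}s_{p_2}-G$ has real part in $[0,0.74]$ and imaginary part of modulus at most $1.09$. So $|s_{p_2}|<G+0.82$ there. At the other sites of the real axis, $|s_{p_2}|<G+\frac12$. However,
\[
|s_{p_2}(-\omega)|=|G+\bar\omega+\tfrac13e^{-i\tau}|>G+0.83 .
\]
Hence the first three zones are never collinear.
\end{remark}

\section{System-spanning bands in bounded domains}\label{sec:bounded}

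From now on $\Omega$ is a bounded Lipschitz domain. There is then $\kappa\in(0,\frac12)$ such that for all $z\in\partial D$ and $r>0$ we can find a point $z_r$ with
\begin{equation}\label{eq:cork}
B_{2\kappa r}(z_r)\subset B_r(z)\setminus D .
\end{equation}
Indeed, small radii are covered by the Lipschitz property, large radii by boundedness, and the remaining ones by decreasing $\kappa$. The condition is scale invariant, so $\kappa$ does not depend on $\delta$.

\subsection{Estimates for the image stress and energy}
In this subsection all constants depend only on $\kappa$.

\begin{lemma}\label{lem:holder}
There is $\beta\in(0,1)$ with the following property. If $h\in C(\overline D)$ is harmonic in $D$ and $|h(z)-h(w)|\le C_h|z-w|^\beta$ on $\partial D$, then $|\nabla h(y)|\le CC_h\,d(y)^{\beta-1}$ in $D$.
\end{lemma}

\begin{proof}
Fix $z\in\partial D$ and $t>0$. Let $\omega_x$ be harmonic measure in $D$, and set $v(x):=\omega_x(\partial D\setminus B_t(z))$. For $4r\le t$, compare $v$ on $D\cap B_{3r}(z_r)$ with a multiple of $\log(|x-z_r|/(2\kappa r))$. This gives
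\[
\sup_{D\cap B_r(z)}v\le\frac{\log(1/\kappa)}{\log(3/(2\kappa))}\sup_{D\cap B_{4r}(z)}v .
\]
By iteration, $v(x)\le C(|x-z|/t)^{2\beta}$ for some $\beta\in(0,1)$. Integrating in $t$, we obtain
\[
|h(x)-h(z)|\le C_h\int|w-z|^\beta\dd\omega_x(w)\le CC_h|x-z|^\beta .
\]
Now choose $z$ with $|z-y|=d(y)$ and apply the interior gradient estimate on $B_{d(y)}(y)$.
\end{proof}

We will use the following elementary bound. If the $y_j$ are distinct sites of one row, all at distance at least $m\ge1$ from a point $z$, then
\begin{equation}\label{eq:rowsum}
\sum_j|z-y_j|^{-1-b}\le\sum_j\max\{m,|\Re(z-y_j)|\}^{-1-b}\le C(b)\,m^{-b}\qquad\text{for }b>0 .
\end{equation}
The next estimate depends neither on the number of zones nor on their directions.

\begin{lemma}\label{lem:image}
Let $p=\sum_jq(y_j,n_j)$, where the $y_j\in D$ are distinct sites of one row with $d(y_j)\ge m\ge1$. Then
\[
|\eta_p(y)|\le Cm^{-\beta}d(y)^{\beta-1}\qquad\text{for all }y\in D .
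\]
\end{lemma}

\begin{proof}
By \eqref{eq:v} we have $|\eta_p|=|\nabla h|$ in $D$, where $h$ is harmonic with boundary values $\Re\sum_jin_j/(z-y_j)$. For $z,w\in\partial D$, put $r_j:=\min\{|z-y_j|,|w-y_j|\}$. Then
\[
\Bigl|\frac1{z-y_j}-\frac1{w-y_j}\Bigr|\le\min\Bigl\{\frac2{r_j},\frac{|z-w|}{r_j^2}\Bigr\}\le\frac{2|z-w|^\beta}{r_j^{1+\beta}} .
\]
Summing with \eqref{eq:rowsum} gives $|h(z)-h(w)|\le Cm^{-\beta}|z-w|^\beta$, and Lemma~\ref{lem:holder} applies.
\end{proof}

\begin{lemma}\label{lem:lower}
\textup{(i)} For every admissible site $y$ and $n\in\S^1$, we have $W(q(y,n))\ge c\,d(y)^{-2}$.

\textup{(ii)} There is $\tau_0>0$ such that the following holds. Let $p$ be a band of length $k$ in $D$ with $|\Im n_j|\le\tau_0$ for all $j$. If its leftmost or rightmost site $y$ satisfies $d(y)\le M$ for some $M\ge1$, then
\[
W(p)\ge c\log(k/M)-C .
\]
\end{lemma}

\begin{proof}
Outside $D$ we have $T_Dp=0$, and therefore $|\eta_p(x)|=|\sum_jn_j(x-y_j)^{-2}|$. In both parts, let $z\in\partial D$ be a point closest to $y$.

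(i) With $r=d(y)$ we have $|\eta_{q(y,n)}|\ge(2r)^{-2}$ on $B_{2\kappa r}(z_r)$. Integrating the square over this disc gives the claim.

(ii) The two ends are treated in the same way. We may thus assume that $y=0$ and $y_j=-j$ for $0\le j<k$. Let $C_0M\le r\le k/C_0$ with $C_0$ large, and let $x\in B_{\kappa r}(z_r)$. Then $|x|\le2r$ and $|x+k|\ge k/2$. By \eqref{eq:cork}, also $|x+j|\ge\kappa r\ge2$ for $0\le j<k$. Since $|n_j-1|\le2\tau_0$,
\[
\Bigl|\frac{n_j}{(x+j)^2}-\Bigl(\frac1{x+j}-\frac1{x+j+1}\Bigr)\Bigr|\le\Bigl(2\tau_0+\frac2{\kappa r}\Bigr)\frac1{|x+j|^2}.
\]
We sum over $j$ and use \eqref{eq:rowsum}. For $\tau_0$ small and $C_0$ large, this gives
\[
|\eta_p(x)|\ge\frac1{2r}-\frac2k-\frac Cr\Bigl(\tau_0+\frac1r\Bigr)\ge\frac1{4r}.
\]
So the disc $B_{\kappa r}(z_r)$ contributes at least $\kappa^2/64$ to $W(p)$. It lies in the annulus $\{\kappa r\le|x-z|\le r\}$. Letting $r$ run through a geometric progression of ratio $2/\kappa$, we get at least $c\log(k/M)-C$ disjoint discs of this kind.
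\end{proof}

\subsection{Propagation up to the boundary}
Let $\gamma_\delta$ be the \emph{load of first yield}, that is, the smallest $\gamma$ for which $\Fcal_0$ has a non-zero minimizer. We have
\begin{equation}\label{eq:f0}
f_0(y,n)=Ge^{i\theta}\cdot n-W(q(y,n)),
\end{equation}
and $W(q(y,n))$ is non-negative and even in $n$. Hence $\gamma_\delta\ge\gamma_c$, and a cascade leaves $p_0=0$ exactly when $\gamma\ge\gamma_\delta$. We state the main result in the original units of length.

\begin{theorem}\label{thm:main}
Let $\Omega$ be a bounded Lipschitz domain, $\Lambda$ a lattice as in Section~\ref{sec:setup}, and $0<\theta_1<\pi/20$. There are positive constants $c,C,M,\delta_0,\theta_0$, depending only on $\Omega,\Lambda,\theta_1$, such that the following holds for all $\mu,\sigma_c,\gamma_0>0$, $\delta\le\delta_0$, $|\theta|\le\theta_1$ and $\gamma\ge\gamma_\delta$.

Let $(p_k)$ be any cascade starting from $p_0=0$, and let $x_k$ be the center of its $k$-th zone.
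\begin{enumerate}
\item[(i)] The first zone satisfies $\dist(x_1,\partial\Omega)\ge c$.
\item[(ii)] There is a first index $K$ with $\dist(x_K,\partial\Omega)\le M\ell\delta$. For $1\le k\le K$, the state $p_k$ is a band of length $k$. None of $p_1,\dots,p_{K-1}$ is stable.
\end{enumerate}
Let $S$ be the horizontal segment spanned by $x_1,\dots,x_K$, and let $S^-,S^+$ be the two closed segments into which $x_1$ divides it.
\begin{enumerate}
\item[(iii)] If $\theta=0$, then $\dist(S^\pm,\partial\Omega)\le C|\log\delta|^{-1/2}$ for both signs.
\item[(iv)] If $\Omega$ is convex and $|\theta|\le\theta_0$, then both endpoints of $S$ are within $C\delta$ of $\partial\Omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
We return to rescaled lengths. Note that $G\ge G_c>\ell^2/2$. By choosing $\delta_0$ last, we may assume that $L$ is large compared with all other constants.

\emph{Step 1: Nucleation.} Let $q(y_1,n_1)$ be the first increment. By \eqref{eq:f0}, every admissible site $y$ satisfies
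\begin{equation}\label{eq:nucl}
G(1-n_1\cdot e^{i\theta})+W(q(y_1,n_1))\le W(q(y,e^{i\theta})).
\end{equation}
Choose $y$ with $d(y)\ge cL$. By \eqref{eq:CS}, the right-hand side is then at most $CL^{-2}$. Lemma~\ref{lem:lower}(i) gives $d(y_1)\ge cL$, which is (i). We also get $G(1-n_1\cdot e^{i\theta})\le CL^{-2}$, and so $|n_1-e^{i\theta}|\le C/L$. Hence $n_1\in A$, and $p_1$ is a band.

\emph{Step 2: Growth.} Put $\eps:=\min\{\eps_{\theta_1},\tau_0^2/288\}$. Suppose that $p_k$ is a band of length $k$ whose sites all satisfy $d>M$, where $M\ge4$. Every admissible site $y$ has $d(y)\ge\rho$, so Lemma~\ref{lem:image} gives $|\eta_{p_k}(y)|\le C_1M^{-\beta}$. The tips satisfy $d\ge M/2$. They are therefore admissible, and $W(q(y,n))\le4M^{-2}$ there. We fix $M$ so large that
\[
C_1M^{-\beta}+4M^{-2}\le\eps .
\]
By \eqref{eq:f} and $W\ge0$, Proposition~\ref{prop:step} applies to $f_{p_k}$. Hence $\max f_{p_k}>G\ge G_c$, and $p_{k+1}$ is a band of length $k+1$. Since $D$ is bounded, induction proves (ii). Together with (i), it also gives $cL\le K\le CL$.

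By the argument for \eqref{eq:close}, inequality \eqref{eq:direction} holds for the first zone as well, with an empty sum. Let $\tau$ be the largest value of $|\Im n|$ among the zones of $p_K$. Then $\tau\le|\theta|+\frac{\pi^2}{12}\tau+\sqrt{2\eps}$. From now on we assume $|\theta|\le\tau_0/12$, as we may in (iii) and (iv). Since $\pi^2/12<5/6$, we obtain
\begin{equation}\label{eq:tau}
\tau\le6\bigl(|\theta|+\sqrt{2\eps}\bigr)\le\tau_0 .
\end{equation}

\emph{Step 3: A tip far from the boundary limits the growth of $W$.} Translate the first site to $0$. The sites of $p_K$ are then the integers $j\in[a,b]$, where $a\le0\le b$. From here on $n_j$ denotes the direction at the site $j$. We assume that the last activated site is $b$, the other case being analogous. Set
\[
N:=\min_{j=a,\dots,0}d(j)>M,\qquad E:=\sup\{|\eta_{p_k}(y)|\mid k<K,\ y\in D,\ d(y)\ge N/2\}.
\]
Both (iii) and (iv) amount to upper bounds on $N$. We claim that
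\begin{equation}\label{eq:increment}
W(p_{k+1})-W(p_k)\le C\bigl(\theta^2+E+N^{-1}\bigr)\qquad\text{for }0\le k<K .
\end{equation}
For $k=0$ this follows from \eqref{eq:CS}.

Call a site $j\in[a,b]$ \emph{good} if $j\le N/2$, and \emph{bad} otherwise. All good sites, and the left tips of all $p_k$, satisfy $d\ge N/2$. At these sites,
\begin{equation}\label{eq:error}
|f_{p_k}(y,n)-s_{p_k}(y)\cdot n|\le E+4N^{-2}\qquad\text{for }k<K .
\end{equation}
When a good site $j>0$ is activated, no bad site is occupied yet. For $y\le0$, the sum of $|y-j|^{-2}$ over the bad sites $j$ is at most $C/N$. Let $\tau_g$ be the maximum of $|\Im n_j|$ over the good sites. Then \eqref{eq:direction} gives
\[
\tau_g\le|\theta|+\frac{\pi^2}{12}\tau_g+\frac CN+\sqrt{2E+8N^{-2}},
\]
and hence $\tau_g^2\le C(\theta^2+E+N^{-2})$.

Let $1\le k<K$, and let $y$ be the left tip of $p_k$. At good sites we have $\bar n_j\cdot e^{i\theta}\ge1-C(\theta^2+\tau_g^2)$. By \eqref{eq:s} and \eqref{eq:error},
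\[
\max f_{p_k}\ge f_{p_k}(y,e^{i\theta})\ge G+\zeta_k-C\bigl(\theta^2+E+N^{-1}\bigr).
\]
On the other hand, the next zone is placed at a tip. The first formula in \eqref{eq:f} and \eqref{eq:tip} therefore give
\[
\max f_{p_k}\le G+\zeta_k-\bigl(W(p_{k+1})-W(p_k)\bigr).
\]
Comparing the two bounds proves \eqref{eq:increment}.

\emph{Step 4: Proof of (iii).} Let $\theta=0$ and $W_*:=\max_{k\le K}W(p_k)$. By \eqref{eq:tau}, Lemma~\ref{lem:lower}(ii) applies to $p_K$, so $W_*\ge c\log L\ge1$. By \eqref{eq:CS}, we have $E\le4\sqrt{W_*}/N$. Summing \eqref{eq:increment} over at most $CL$ steps gives
\[
W_*\le\frac{CL}N\sqrt{W_*}.
\]
Thus $N/L\le CW_*^{-1/2}\le C(\log L)^{-1/2}$. This is the required bound for $S^-$. The bound for $S^+$ follows from (ii).

\emph{Step 5: Proof of (iv).} Now $d$ is concave on $D$. Since $d(0)\ge cL$, $b\le CL$ and $d(j)\ge1$, we have
\begin{equation}\label{eq:concave}
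d(j)\ge c\,(b-j+1)\qquad\text{for }j=0,\dots,b .
\end{equation}
Let $m$ be a positive integer, to be fixed independently of $\delta$, so that we may assume $m\le b$. Suppose that $N\ge m$. For $b-m\le j\le b$, let $Q_j$ be the sum of the zones at $b-m+1,\dots,j$, with $Q_{b-m}=0$.

Just before a site $j>b-m$ is activated, the state has the form $P_j+Q_{j-1}$, where all sites of $P_j$ lie in $[a,b-m]$. These sites satisfy $d\ge cm$, by \eqref{eq:concave} and $N\ge m$. Lemma~\ref{lem:image} and \eqref{eq:concave} then yield
\[
\sum_{j=b-m+1}^b|\eta_{P_j}(j)|\le Cm^{-\beta}\sum_{l=1}^ml^{\beta-1}\le C .
\]
By \eqref{eq:f} and the linearity of $p\mapsto\eta_p$, activating $j$ changes $W$ by
\[
\eta_{P_j}(j)\cdot n_j+W(Q_j)-W(Q_{j-1}).
\]
Lemma~\ref{lem:image} also gives $E\le CN^{\beta-1}$. Summing \eqref{eq:increment} over these $m$ steps only, we find
\[
W(Q_b)\le C_2+C_2\,m\bigl(\theta^2+N^{\beta-1}\bigr),
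\]
with $C_2$ independent of $m$. But $W(Q_b)\ge c\log(m/M)-C$ by \eqref{eq:tau} and Lemma~\ref{lem:lower}(ii). We fix $m$ so that this lower bound is at least $2C_2$. It follows that $\theta^2+N^{\beta-1}\ge1/m$.

Set $\theta_0:=\min\{\tau_0/12,(2m)^{-1/2}\}$. For $|\theta|\le\theta_0$ we conclude that $N\le(2m)^{1/(1-\beta)}$, and this bound is trivial if $N<m$. Finally, concavity gives $N=\min\{d(a),d(0)\}$, while $d(0)\ge cL$. Hence $d(a)\le C$, which completes the proof.
\end{proof}

To identify the limiting band, write the Dirichlet Green function of $-\Delta$ on $\Omega$ as $-\frac1{2\pi}\log|x-y|-H(x,y)$, and put
\[
U(x,\nu):=(\nu\cdot\nabla_x)(\nu\cdot\nabla_y)H(x,y)\big|_{y=x}.
\]

\begin{corollary}\label{cor:limit}
Let $\theta=0$, and consider cascades as in Theorem~\ref{thm:main} along a sequence $\delta\to0$. After passing to a subsequence, $x_1$ converges to a minimizer $x_*\in\Omega$ of $U(\cdot,e_2)$, and $S$ converges in the Hausdorff distance. The limit contains the connected component of $\Omega\cap(x_*+\R e_1)$ through $x_*$, and equals its closure if $\Omega$ is convex. If $\Omega$ is a disc, the limit is its horizontal diameter.
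\end{corollary}

\begin{proof}
Compactness and Theorem~\ref{thm:main}(i) give the convergence, with $x_*\in\Omega$. In the original units, \eqref{eq:v} shows that $Rq_{\nu,y}=\gamma_0\pi\delta^2\nabla_x(\nu\cdot\nabla_y)H(\cdot,y)$ in $\Omega$. Using $\|Rq\|^2=\langle Rq,q\rangle$ and rescaling, we get
\[
W(q(y,n))=\pi L^{-2}U(y/L,in).
\]
By \eqref{eq:nucl}, the direction $\nu$ of the first zone tends to $e_2$, and $U(x_1,\nu)\le U(x,e_2)$ for every admissible site $x$. These sites become dense and $U$ is continuous, so $x_*$ is a minimizer.

By Theorem~\ref{thm:main}(iii), the limits of $S^\pm$ are segments in $\overline\Omega$ that leave $x_*$ in opposite horizontal directions and meet $\partial\Omega$. This proves the second assertion. For the unit disc, $H(x,y)=-\frac1{2\pi}\log|1-x\bar y|$. Hence $U(x,\nu)=\frac1{2\pi}(1-|x|^2)^{-2}$, which is minimal only at the center.
\end{proof}

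\begin{remark}[Seeded bands]
In \cite[Theorem~6.2]{OS26} the first zone is prescribed and the load is lower. Our argument covers this setting too. Let $p_1=q_{\nu_\theta,x_1}$ with $\dist(x_1,\partial\Omega)\ge d_0>0$. Assume that $\gamma\ge\gamma_0/4$, that is, $G\ge\ell^2/2$, and that $\Fcal_{p_1}$ has a non-zero minimizer. In Step~2 we then have $G_c\le\max f_{p_1}\le G+1+\eps$. For $k\ge2$ it follows that
\[
\max f_{p_k}\ge G+\tfrac54\cos2\alpha-\eps>G_c .
\]
The inequality $G\ge G_c$ is not needed anywhere else. So (ii)--(iv) hold with constants that also depend on $d_0$, except that $p_1$ itself may be stable.

A bound that is uniform in $\Omega$, as in \cite{OS26}, also holds without symmetry. Let $d_1$ be the rescaled distance of the seed to the boundary. Since $\sqrt W$ is a seminorm, \eqref{eq:CS} gives $\sqrt{W(p_k)}\le2k/d_1$ for a band of length $k\le d_1/2$. Hence $|\eta_{p_k}|\le4\ell k/d_1$ at all admissible sites, and $W(q(y,n))\le4/d_1^2$ at the tips. Proposition~\ref{prop:step} thus applies as long as $k\le\eps_\theta d_1/(8\ell)$.
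\end{remark}

\begin{remark}[Scope]
We do not describe the cascade after the index $K$, and we do not treat traction-free boundaries. For general $|\theta|<\pi/20$, only one end of the band is shown to reach the boundary layer. The value $\pi/20$ comes from Lemma~\ref{lem:sum} and is not claimed to be sharp.
\end{remark}

\appendix
\section{An auxiliary lattice sum}\label{sec:app}

In Case 2 below, the idea of completing the sum by means of its sign pattern is taken from \cite[Lemma~A.2]{OS26}.

\begin{lemma}\label{lem:sum}
Let $G\ge2$ and $|\Im z|\ge\sqrt3/2$. Let $I$ be a set of $k\ge1$ consecutive integers, and let $|\theta|\le\alpha$ and $|\varphi_j|\le\alpha$ for $j\in I$. Then
\[
\Bigl|G+\sum_{j\in I}\frac{e^{i(\theta+\varphi_j)}}{(z-j)^2}\Bigr|\le G+\zeta_k\cos2\alpha-\frac1{200}.
\]
\end{lemma}

\begin{proof}
By conjugation we may assume that $h:=\Im z\ge\sqrt3/2$. Choose $t\in[-\pi,\pi]$ such that multiplication by $e^{it}$ makes the number inside the modulus real and non-negative. Put $\psi:=t+\theta$, $J:=[\psi-\alpha,\psi+\alpha]$ and $x_j:=\Re z-j$. For $x\in\R$ and $a:=\arg(x+ih)\in(0,\pi)$, define
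\[
F(x):=\max_{\chi\in J}\Re\frac{e^{i\chi}}{(x+ih)^2}=\frac{\sin^2a}{h^2}\cos\dist(2a,J+2\pi\Z).
\]
Since $G\ge2$, the modulus is at most $G+X$, where
\[
X:=\sum_{j\in I}F(x_j)-2(1-\cos t).
\]
We have $\cos2\alpha>0.951$ and $\zeta_3\cos2\alpha>1.294$. It therefore suffices to show that $X\le0.87$ if $k\le2$, and that $X\le1.287$ for all $k$.

On each connected component $P$ of $\{F>0\}$, the function $\log F$ is concave in $a$. So $F$ is unimodal on $P$, and
\begin{equation}\label{eq:unimodal}
\sum_{x_j\in P}F(x_j)\le\int_PF\dd x+\sup_PF,\qquad \int_PF\dd x=\frac1h\int_{a(P)}\cos\dist(2a,J+2\pi\Z)\dd a .
\end{equation}
If $|\psi|\ge\pi/2+\alpha$, there is one component. Otherwise there are two, and they are half-lines in opposite directions.

\emph{Case 1: One component.} Here $|t|\ge\pi/2$, and \eqref{eq:unimodal} gives
\[
X\le\frac{1+\alpha}h+\frac1{h^2}-2<0.67 .
\]

\emph{Case 2: Both half-lines contain a point $x_j$ with $j\in I$.} Then $F(x_j)>0$ for all $j\in\Z\setminus I$, so we may extend the sum to $\Z$. We use $|e^{i\varphi}-\cos\alpha|\le\sin\alpha$ for $|\varphi|\le\alpha$, together with the classical identities
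\[
\sum_{j\in\Z}\frac1{(z-j)^2}=\frac{\pi^2}{\sin^2\pi z},\qquad
\sum_{j\in\Z}\frac1{|z-j|^2}=\frac\pi h\,\frac{\sinh2\pi h}{\cosh2\pi h-\cos(2\pi\Re z)} .
\]
This yields
\[
X\le\frac{\pi^2}{\sinh^2\pi h}+\frac{\pi\sin\alpha}h\coth\pi h<0.18+0.58=0.76 .
\]

\emph{Case 3: At most one of the two half-lines contains such a point.} The formula for $F$ is invariant under $(x,\psi)\mapsto(-x,-\psi)$. We may thus assume that all positive terms come from the component $P$ given by $0<2a<\psi+\alpha+\pi/2$. Put $u:=\max\{\psi-\alpha,0\}$. Then $0\le u<\pi/2$ and $u\le|t|$. Splitting the integral at the endpoints of $J$, we find
\[
\int_PF\dd x\le\frac{\sin u+2\alpha+1}{2h}\le\frac{1+\pi/10+\sin u}{\sqrt3}.
\]
On $P$, the maximum defining $F$ is attained at some $\chi\in(-\pi/2,u+2\alpha]$ with $|2a-\chi|<\pi/2$. For fixed $\chi$, the function $\sin^2a\cos(2a-\chi)$ is log-concave on this range of $a$, with derivative $2\sin a\cos(3a-\chi)$. Its maximum there is $\sin^3(\pi/6+\chi/3)$. Hence
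\[
\sup_PF\le m(u):=\frac43\sin^3\Bigl(\frac\pi5+\frac u3\Bigr)=\sin\Bigl(\frac\pi5+\frac u3\Bigr)-\frac13\sin\Bigl(\frac{3\pi}5+u\Bigr).
\]
We have $m(0)<0.271$. On $[0,\pi/2]$ we also have $m'\le8/(9\sqrt3)$, $m''\le1/3$ and $1-\cos u\ge4u^2/\pi^2$. If $k\le2$, it follows that
\[
X\le2m(u)-2(1-\cos u)\le0.542+1.027u-\frac{8u^2}{\pi^2}<0.87 .
\]
For arbitrary $k$, \eqref{eq:unimodal} gives
\[
X\le\Xi(u):=\frac{1+\pi/10+\sin u}{\sqrt3}+m(u)-2(1-\cos u).
\]
The function $\Xi$ is concave on $[0,\pi/2]$, because $\Xi''\le\frac13-(\sin u+\cos u)/\sqrt3<0$. Direct evaluation gives $\Xi(\pi/6)<1.2758$ and $-0.021<\Xi'(\pi/6)<0$. Bounding $\Xi$ by its tangent at $\pi/6$, we conclude that $X\le1.2758+0.021\cdot\pi/6<1.287$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Aik02} H.~Aikawa. H\"older continuity of the Dirichlet solution for a general domain. \emph{Bull. London Math. Soc.}, 34:691--702, 2002.

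\bibitem{Arg79} A.~S. Argon. Plastic deformation in metallic glasses. \emph{Acta Metall.}, 27:47--58, 1979.

\bibitem{DHP12} R.~Dasgupta, H.~G.~E. Hentschel, and I.~Procaccia. Microscopic mechanism of shear bands in amorphous solids. \emph{Phys. Rev. Lett.}, 109:255502, 2012.

\bibitem{HS09} E.~R. Homer and C.~A. Schuh. Mesoscale modeling of amorphous metals by shear transformation zone dynamics. \emph{Acta Mater.}, 57:2823--2833, 2009.

\bibitem{Mor17} M.~Morandotti. Boundary behaviour and confinement of screw dislocations. arXiv:1705.08121, 2017.

\bibitem{NFMB18} A.~Nicolas, E.~E. Ferrero, K.~Martens, and J.-L. Barrat. Deformation and flow of amorphous solids: Insights from elastoplastic models. \emph{Rev. Mod. Phys.}, 90:045006, 2018.

\bibitem{OS26} H.~Olbermann and H.~Sch\"onberger. Formation of shear bands through discrete localized plastic increments. arXiv:2609.37584, 2026.

\end{thebibliography}
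\end{document}
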